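\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\F{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short classification of the second largest Erd\H{o}s-Ko-Rado sets of generators of $\cQ^{+}(4n+1,q)$, for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
  De Boeck determined the two largest types of maximal sets of pairwise intersecting generators of the hyperbolic quadric $\cQ^{+}(4n+1,q)$, for $q\geq3$. We give a short proof in which all enumerations and estimates are replaced by one comparison of an extremal set with its image under an isometry. The proof also covers the case $q=2$, which was left open.
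\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Hyperbolic quadrics}

Let $V$ be a vector space of dimension $2d$ over $\F_{q}$ with a quadratic form $Q$ that admits a \emph{hyperbolic basis}, that is, a basis $e_{1},\dots,e_{d},f_{1},\dots,f_{d}$ for which
\[
  Q\Big(\sum^{d}_{i=1}(x_{i}e_{i}+y_{i}f_{i})\Big)=x_{1}y_{1}+\cdots+x_{d}y_{d}\;.
\]
The totally singular subspaces (those on which $Q$ vanishes) make up the hyperbolic quadric $\cQ^{+}(2d-1,q)$. Those of dimension $1$ are its \emph{points} and those of dimension $d$ its \emph{generators}; dimensions are always vector space dimensions. Two subspaces are \emph{disjoint} if their intersection is zero, and they \emph{meet} otherwise. We write $\perp$ for orthogonality with respect to the bilinear form of $Q$, so $\pi^{\perp}=\pi$ for each generator $\pi$.
\par The \emph{distance} between generators $\pi$ and $\rho$ is $d-\dim(\pi\cap\rho)$. A hyperbolic basis provides a generator
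\[
  E_{I}=\langle f_{i}\mid i\in I\rangle+\langle e_{i}\mid i\notin I\rangle
\]
for each $I\subseteq\{1,\dots,d\}$, and the distance between $E_{I}$ and $E_{J}$ is the size of the symmetric difference of $I$ and $J$. We need only the following textbook facts; see \cite[Section 9.4]{bcn}, \cite[Chapter 22]{ht} and \cite[Chapter 11]{tay} for background.

\begin{theorem}\label{facts}
  The quadric $\cQ^{+}(2d-1,q)$, $d\geq2$, has the following properties.
  \begin{itemize}
    \item[(a)] Its generators fall into two \emph{classes}, such that two generators are in the same class exactly when their distance is even.
    \item[(b)] For generators $\pi$ and $\rho$ at distance $k$ there is a hyperbolic basis with $\pi=E_{\emptyset}$ and $\rho=E_{\{1,\dots,k\}}$.
    \item[(c)] For a point $P$, the form induced on $P^{\perp}/P$ defines a $\cQ^{+}(2d-3,q)$. Its generators are the spaces $\pi/P$, with $\pi$ a generator through $P$.
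    \item[(d)] A class has $\prod^{d-1}_{i=1}(q^{i}+1)$ elements, and each generator is disjoint from $q^{\binom{d}{2}}$ generators.
  \end{itemize}
\end{theorem}

To obtain the basis in (b), put $U=\pi\cap\rho$. The bilinear form pairs $\pi/U$ non-degenerately with $\rho/U$. Lift dual bases to $e_{1},\dots,e_{k}\in\pi$ and $f_{1},\dots,f_{k}\in\rho$, and extend a basis $e_{k+1},\dots,e_{d}$ of $U$ to a hyperbolic basis of $\langle e_{i},f_{i}\mid i\leq k\rangle^{\perp}$.
\par By (a), an isometry of $Q$ either preserves both classes or interchanges them. Let $G$ be the group of isometries preserving them. Any two hyperbolic bases are related by an isometry, so (b) shows that \emph{within a class, $G$ is transitive on the ordered pairs of generators at any given distance}.

\subsection{\texorpdfstring{Erd\H{o}s-Ko-Rado}{Erdos-Ko-Rado} sets}

Erd\H{o}s, Ko and Rado \cite{ekr} found the maximum size of a family of pairwise intersecting $k$-subsets of a finite set, and Hilton and Milner \cite{hm} found the largest such families without a common element. We consider the corresponding questions for the generators of $\cQ^{+}(4n+1,q)$. From here on $d=2n+1$ with $n\geq1$, and $q$ is any prime power.

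\begin{definition}
  A set of generators is an \emph{Erd\H{o}s-Ko-Rado set} if every two of its elements meet. It is \emph{maximal} if no other Erd\H{o}s-Ko-Rado set contains it. We call it \emph{mixed} if it has elements in both classes.
\end{definition}

\begin{example}\label{oneclass}
  Disjoint generators are at the odd distance $2n+1$, so they lie in different classes. Each class is therefore an Erd\H{o}s-Ko-Rado set, of size $N=\prod^{2n}_{i=1}(q^{i}+1)$. It is maximal, because by Theorem \ref{facts}(d) every generator outside it is disjoint from one of its elements.
\end{example}

Pepe, Storme and Vanhove \cite{psv} proved that the two classes are the largest Erd\H{o}s-Ko-Rado sets. For $n=1$ all maximal sets were listed by Brouwer and Hemmeter \cite{bh}. For general $n$ and $q\geq3$, De Boeck \cite{db} proved that the second largest maximal sets are those of Example \ref{secondexample} below. Starting from a formula of Klein, Metsch and Storme \cite{kms}, he counts the generators that miss at least one of two given generators, minimises this number over their distance, and finishes with an upper estimate for $N$. That estimate is false when $q=2$ and $n\geq2$. We know of no other proof of his theorem, and of no treatment of these remaining cases.
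\par Theorem \ref{maintheorem} gives the classification for all $q$. Its proof uses none of the results just mentioned, and the numbers in Theorem \ref{facts}(d) are needed only to describe the two examples. We take the intersection and the union of an extremal set with one of its images. This device goes back to the work of Mader \cite{mad} and Watkins \cite{wat} on the connectivity of transitive graphs, and we use it in the form that Wang and Zhang \cite{wz} developed for cross-intersecting families. What we add is its application to the quadric, together with Lemma \ref{separation}, which settles the case of equality in one step. Remark \ref{comparison} makes the relation with \cite{wz} precise.

\section{Geometric results}
\label{sec:geometricresults}

Both lemmas of this section are read off from a hyperbolic basis.

\begin{lemma}\label{separation}
  Let $\pi,\pi_{1},\pi_{2}$ be generators of $\cQ^{+}(4n+1,q)$ in the same class, with $\pi\notin\{\pi_{1},\pi_{2}\}$. Then some generator meets $\pi$ and is disjoint from both $\pi_{1}$ and $\pi_{2}$.
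\end{lemma}
\begin{proof}
  No vector space is the union of two proper subspaces, so $\pi$ has a point $P$ outside $\pi_{1}\cup\pi_{2}$. For $i=1,2$, the generator $\rho_{i}=P+(\pi_{i}\cap P^{\perp})$ is at distance $1$ from $\pi_{i}$. Hence $\rho_{1}$ and $\rho_{2}$ are in the same class, say at distance $2t$. Choose a hyperbolic basis of the $4n$-dimensional space $P^{\perp}/P$ with $\rho_{1}/P=E_{\emptyset}$ and $\rho_{2}/P=E_{\{1,\dots,2t\}}$. For $1\leq j\leq n$, the subspace
  \[
    L_{j}=\langle e_{2j-1}+f_{2j},\ e_{2j}-f_{2j-1}\rangle
  \]
  of $\langle e_{2j-1},e_{2j},f_{2j-1},f_{2j}\rangle$ is totally singular and disjoint from both $\langle e_{2j-1},e_{2j}\rangle$ and $\langle f_{2j-1},f_{2j}\rangle$. So $L_{1}\oplus\cdots\oplus L_{n}$ is a generator $\sigma/P$ disjoint from $\rho_{1}/P$ and $\rho_{2}/P$. The generator $\sigma$ contains the point $P$ of $\pi$. Since $\sigma\subseteq P^{\perp}$, we have $\sigma\cap\pi_{i}=\sigma\cap\rho_{i}\cap\pi_{i}=P\cap\pi_{i}=0$.
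\end{proof}

The second lemma is the well-known fact that $G$ acts primitively on each class.

\begin{lemma}\label{primitive}
  Let $\cA$ be a proper subset of a class of $\cQ^{+}(4n+1,q)$, with $|\cA|\geq2$. Then $\emptyset\neq\cA\cap g\cA\neq\cA$ for some $g\in G$.
\end{lemma}
\begin{proof}
  Otherwise, every $g\in G$ that sends some element of $\cA$ into $\cA$ stabilises $\cA$. By the transitivity of $G$ on pairs, this has the following consequence: if the distance $k$ occurs in $\cA$, then every generator at distance $k$ from an element of $\cA$ lies in $\cA$.
  \par Write two distinct elements of $\cA$ as $E_{\emptyset}$ and $E_{\{1,\dots,k\}}$. As $k$ is even, $k<2n+1$. Then $E_{\{2,\dots,k+1\}}$ lies in $\cA$ too, so the distance $2$ occurs in $\cA$. By Theorem \ref{facts}(b), any two generators of the class are joined by a chain $E_{\emptyset},E_{\{1,2\}},E_{\{1,2,3,4\}},\dots$ with steps of distance $2$. So $\cA$ is the whole class, a contradiction.
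\end{proof}

\section{Classification results}
\label{sec:classificationresults}

\begin{example}[\cite{db}]\label{secondexample}
  Take one generator $\pi$ together with all generators of the other class that meet $\pi$. This is a mixed Erd\H{o}s-Ko-Rado set. By Theorem \ref{facts}(d) its size is $N-q^{2n^{2}+n}+1$, which is less than $N$ and independent of $\pi$.
\end{example}

\begin{theorem}\label{maintheorem}
  Let $n\geq1$ and let $q$ be any prime power. The sets in Example \ref{oneclass} and Example \ref{secondexample} are maximal Erd\H{o}s-Ko-Rado sets of generators of $\cQ^{+}(4n+1,q)$, and every other maximal Erd\H{o}s-Ko-Rado set is strictly smaller than both.
\end{theorem}
\begin{proof}
  Let $M$ be the largest size of a mixed Erd\H{o}s-Ko-Rado set. We claim that every mixed Erd\H{o}s-Ko-Rado set of size $M$ has just one element in one of the classes.
  \par Suppose not. Take a counterexample, with parts $\cA$ and $\cB$ in the two classes and $2\leq|\cA|\leq|\cB|$, for which $|\cA|$ is as small as possible. The classes are maximal, so $\cA$ is not a whole class, and Lemma \ref{primitive} gives $g\in G$ with $\emptyset\neq\cA\cap g\cA\neq\cA$. Put
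  \[
    \cS_{1}=(\cA\cap g\cA)\cup(\cB\cup g\cB)\;,\qquad \cS_{2}=(\cA\cup g\cA)\cup(\cB\cap g\cB)\;.
  \]
  In either set, two generators of different classes lie together in $\cA\cup\cB$ or in $g\cA\cup g\cB$, so they meet. Thus $\cS_{1}$ and $\cS_{2}$ are Erd\H{o}s-Ko-Rado sets, and
  \[
    |\cS_{1}|+|\cS_{2}|=2|\cA|+2|\cB|=2M\;.
  \]
  We have $|\cS_{2}|\leq M$, because either $\cS_{2}$ is mixed or $|\cS_{2}|=|\cA\cup g\cA|\leq2|\cA|\leq M$. Since $\cS_{1}$ is mixed, it follows that $|\cS_{1}|=M$. By the minimality of $|\cA|$, the set $\cA\cap g\cA$ then consists of a single generator $\pi$.
  \par Pick $\pi_{1}\in\cA\setminus\{\pi\}$ and $\pi_{2}\in g\cA\setminus\{\pi\}$. By Lemma \ref{separation}, some generator $\sigma$ meets $\pi$ and is disjoint from $\pi_{1}$ and $\pi_{2}$. This disjointness shows that $\sigma$ belongs to the class containing $\cB$, but neither to $\cB$ nor to $g\cB$. So $\cS_{1}\cup\{\sigma\}$ is a mixed Erd\H{o}s-Ko-Rado set of size $M+1$. This contradiction proves the claim.
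  \par By the claim, a mixed Erd\H{o}s-Ko-Rado set of size $M$ is contained in, and hence equal to, a set from Example \ref{secondexample}. All sets in that example have the same size, so they are precisely the largest mixed Erd\H{o}s-Ko-Rado sets; in particular they are maximal. Finally, a maximal Erd\H{o}s-Ko-Rado set that is not mixed is a class.
\end{proof}

\begin{remark}\label{comparison}
  The mixed Erd\H{o}s-Ko-Rado sets are the nontrivial independent sets, in the sense of \cite{wz}, of the bipartite graph in which disjoint generators are adjacent. The part of the proof that leads to $\cA\cap g\cA=\{\pi\}$ is the argument of \cite[Section 2]{wz}, written out for this graph. Indeed, the value of $M$ also follows from \cite[Theorem 1.1]{wz} and Lemma \ref{primitive}. That theorem does not determine the extremal sets, since it allows for so-called semi-imprimitive fragments, which are treated in \cite{wz} by further structural results and a separate analysis of each application. Here Lemma \ref{separation} excludes them directly.
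\end{remark}

\end{document}
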